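# Pool and nudge: a short proof of the Hartline–Lucier reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartline and Lucier proved that any algorithm for a single-parameter welfare problem can be turned, by a polynomial-time black-box reduction, into an exactly Bayesian incentive compatible mechanism with almost the same expected welfare. We give a short proof. Its ingredients are Hoeffding's inequality, an identity for merging two intervals, and the fact that an average lies between the minimum and the maximum. The same argument gives the stronger, scaled version of the theorem, which originally needed a second construction.

## 1. The theorem

We use the model of Hartline and Lucier [HL]. There are $n$ agents with independent values $v_i\sim F_i$ in $[0,1]$. Write $\mu_i=\mathbb E[v_i]$ and $\mu_{\max}=\max_i\mu_i$.

An *algorithm* $A$, possibly randomized, maps a bid profile $b$ to an allocation $A(b)\in\{0,1\}^n$. Agent $i$ is *served* if $A_i(b)=1$. Allocations have arbitrary costs $c:\{0,1\}^n\to[0,\infty]$, and the welfare of $A$ is

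$$W(A)=\mathbb E\Big[\sum_i v_iA_i(v)-c(A(v))\Big].$$

An algorithm $M$ is *monotone* if, for every $i$, the probability $\Pr[M_i(b_i,v_{-i})=1]$ is nondecreasing in $b_i$. The probability is over the other agents' values and the randomness of $M$. Monotone algorithms are exactly those that payments can make Bayesian incentive compatible (BIC) [M], and [HL] calls them BIC algorithms. Explicit payments are in Section 5.

In the *black-box model* of [HL], we may run $A$ on any input and sample $F_i$ conditioned on any interval of positive probability. As there, we know which intervals have positive probability, and we can evaluate the cost of an allocation.

**Theorem 1** ([HL], Theorems 4.1 and F.1). *For every algorithm $A$ and every $\alpha\in(0,1]$, there are monotone black-box algorithms $M$ with the following guarantees.*

*(a) $W(M)\ge W(A)-\alpha$, in time polynomial in $n$ and $1/\alpha$.*

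*(b) $W(M)\ge W(A)-\alpha\mu_{\max}$, in time polynomial in $n$, $1/\alpha$ and $\log(1/\mu_{\max})$.*

Part (a) is the main theorem of [HL]. Part (b), where $\mu_{\max}>0$ is given to the reduction, underlies their multiplicative approximation scheme. We prove both at once.

**Theorem 2.** *For every algorithm $A$ and all $\varepsilon,\delta\in(0,\frac12]$, there is a monotone black-box algorithm $M$, running in time polynomial in $n$, $1/\varepsilon$ and $\log(1/\delta)$, with*

$$W(M)\ \ge\ W(A)-5\varepsilon\sum_i\mu_i-4n\delta .$$

To deduce Theorem 1, take $\varepsilon=\alpha/(9n)$, with $\delta=\varepsilon$ for (a) and $\delta=\varepsilon\mu_{\max}$ for (b).

## 2. Earlier proofs and what is new

The difficulty is that service probabilities can only be estimated, while monotonicity must hold exactly.

**Hartline and Lucier** [HL] discretize the values and estimate each allocation curve. They iron the estimate by taking a convex hull in quantile space, and redraw bids inside the ironed intervals. Several perturbation lemmas show that the result is approximately monotone. They then mix in a staircase rule to make it exactly monotone.

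Their staircase needs one allocation that serves the agent and one that does not. They therefore add a trimming stage, with its own welfare analysis, for agents for whom these cannot be found. Part (b) needs a more elaborate trimming stage that searches for cheap allocations.

**Hartline, Kleinberg and Malekian** [HKM] give what I regard as the simplest earlier route to (a). They place the bid among sampled *replicas* and match these to independently sampled *surrogates*. The welfare analysis needs a transportation bound between the two samples. With estimated weights the reduction is approximately BIC in general, and further arguments give exact BIC for single-dimensional and for discrete types.

Bei and Huang [BH] independently gave a related, approximately BIC reduction. Dughmi, Hartline, Kleinberg and Niazadeh [DHKN] made the matching reduction exact in general, using Bernoulli factories and online convex optimization.

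These matching reductions apply to multi-parameter agents, which ours does not. Their running times are polynomial in the inverse of the additive loss, so they do not give (b). I know of no earlier proof of (b) other than the original.

**What is borrowed.** The geometric grid, the redrawing of bids, and the idea of mixing in a staircase between sampled allocations come from [HL]. Our merging loop is a variant of the pool-adjacent-violators algorithm [ABERS].

**What is new.** The simplification comes from two observations.

1. *Pool with a margin.* We merge neighbouring intervals unless their estimated service probabilities clearly increase. Unless the estimates fail, the true probabilities are then exactly monotone. Failure can be made exponentially unlikely, so the staircase needs only an exponentially small weight. This is why (b) takes no extra work.

2. *The staircase needs no guaranteed height.* We run it between the agent's worst and best sampled outcomes, even if these coincide. Its expected height automatically bounds every violation of monotonicity that failed estimates can cause. This is inequality (2) below, and it replaces both trimming stages.

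The proof uses no convex hulls, quantiles, approximate incentive compatibility, matchings, transportation bounds or Bernoulli factories.

## 3. The algorithm

Cut $[0,1]$ at the points $\delta(1+\varepsilon)^t<1$, for $t=0,1,2,\dots$. This gives

$$k=1+\lceil\log_{1+\varepsilon}(1/\delta)\rceil$$

intervals. For each agent, glue any intervals of probability zero to their neighbours. Call the resulting intervals the agent's *cells*, and number them $1,2,\dots$ from the left. A *block* is a union of consecutive cells, so each agent has at most $k^2$ blocks. Set

$$\kappa=\frac{\varepsilon}{k},\qquad \eta=\frac{\delta}{nk},\qquad L=\big\lceil\kappa^{-2}\ln(2k^2/\eta)\big\rceil .$$

**Algorithm $M$, on bids $b$.**

1. **Test.** For each agent $i$ and each of her blocks $I$, run $A$ on $L$ independent profiles drawn from the prior conditioned on $v_i\in I$. Let $y_i(I)$ be the fraction of these runs that serve $i$. Among the outcomes of all of $i$'s tests, fix one that is best for her and one that is worst.

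2. **Pool.** For each agent $i$, start from the partition into cells. While there are adjacent parts $I<J$ with $y_i(J)<y_i(I)+2\kappa$, merge them.

3. **Output.** Take one of two branches.
   - *Main branch, with probability $1-\delta$.* Redraw each bid $b_i$ from $F_i$ conditioned on the part containing $b_i$. Run $A$ on the redrawn bids.
   - *Nudge, with probability $\delta$.* Pick an agent $i$ uniformly at random. If $b_i$ lies in her $j$-th cell, output her best test outcome with probability $j/k$, and her worst otherwise.

Steps 1 and 2 do not look at the bids. The algorithm makes at most $nk^2L+1$ calls to $A$, and its running time is as claimed in Theorem 2.

## 4. Proof of Theorem 2

Fix an agent $i$ and write $y=y_i$. For a block $I$, let

$$p(I)=\Pr[v_i\in I],\qquad m(I)=\mathbb E[v_i\mid v_i\in I],\qquad x(I)=\mathbb E[A_i(v)\mid v_i\in I].$$

Then $\mathbb E[y(I)]=x(I)$. Call $i$'s tests *accurate* if $|y(I)-x(I)|\le\kappa$ for all her blocks. By Hoeffding's inequality [H], each block violates this with probability at most $2e^{-2L\kappa^2}\le\eta/k^2$. So her tests are accurate with probability at least $1-\eta$.

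Given the results of all tests, accurate or not, the partitions are fixed. Redrawing truthful bids inside their parts leaves them independent, with their original distributions. The main branch therefore has two properties:

- If $i$ bids in her part $I$ and the others are truthful, she is served with probability exactly $x(I)$.
- If everyone is truthful, the expected cost equals that of $A$.

### Monotonicity

Let $S$ and $T$ be $i$'s best and worst test outcomes, and put $D=\mathbb E[S_i-T_i]\ge0$. An average lies between the minimum and the maximum, so for every block $I$,

$$T_i\le y(I)\le S_i. \tag{1}$$

Taking expectations gives

$$x(I)-x(J)\le D\qquad\text{for all blocks } I,J. \tag{2}$$

Bids in the same cell are treated identically. Suppose $i$ raises her bid to a higher cell, and consider the change in her probability of being served.

*Main branch.* If her tests are accurate, any adjacent final parts $I<J$ satisfy

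$$x(J)\ge y(J)-\kappa\ge y(I)+\kappa\ge x(I),$$

so she loses nothing. If they are not accurate, she loses at most $D$, by (2). Her expected loss in this branch is therefore at most $\eta D$.

*Nudge.* If another agent is picked, her bid is ignored. If she is picked, she is served with probability $T_i+(j/k)(S_i-T_i)$. Since $j$ rises by at least one, her expected gain is at least $D/k$.

The total change is at least

$$\frac{\delta}{n}\cdot\frac Dk-\eta D=0 .$$

Hence $M$ is monotone.

### Welfare of the main branch

For a partition $\Pi$ into blocks, let

$$V(\Pi)=\sum_{I\in\Pi}p(I)\,m(I)\,x(I)\ \in[0,1].$$

Given the tests, $i$'s expected value in the main branch is $V$ of her final partition.

On a cell $I$ we have $v_i\le(1+\varepsilon)m(I)+\delta$ almost surely. So the initial partition $\Pi_0$ satisfies

$$\mathbb E[v_iA_i(v)]\le V(\Pi_0)+\varepsilon\mu_i+\delta .$$

Merging adjacent parts $I<J$ replaces $m$ and $x$ by their $p$-weighted averages. Expanding the product shows that $V$ decreases by exactly

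$$\Big[\frac{p(I)\,p(J)}{p(I)+p(J)}\,\big(m(J)-m(I)\big)\Big]\cdot\big(x(J)-x(I)\big). \tag{3}$$

The bracket is nonnegative and at most $p(J)m(J)\le\mu_i$. If the tests are accurate, the merging rule gives $x(J)-x(I)<4\kappa$. There are fewer than $k$ merges, so together they then lose at most $4k\kappa\mu_i=4\varepsilon\mu_i$. If the tests are not accurate, which has probability at most $\eta\le\delta$, the merges lose at most $1$.

Thus $i$'s expected value in the main branch is at least $\mathbb E[v_iA_i(v)]-5\varepsilon\mu_i-2\delta$. Summing over agents, and recalling that the expected cost is unchanged,

$$W(\text{main})\ge W(A)-5\varepsilon\sum_i\mu_i-2n\delta. \tag{4}$$

### Welfare of the nudge

First suppose, as [HL] does, that every output of $A$ costs at most $n$. This covers feasibility problems, where the outputs cost $0$. The nudge returns an output of $A$, and $W(A)\le n$, so

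$$W(\text{nudge})\ge W(A)-2n. \tag{5}$$

Averaging (4) and (5) with weights $1-\delta$ and $\delta$ gives the bound in Theorem 2.

For arbitrary costs, begin by running $A$ on one fresh profile from the prior, obtaining an allocation $Z$. Modify $A$ to return $Z$ in place of any output that costs more than $c(Z)+n$. Values sum to at most $n$, so this never lowers welfare. Apply the construction to the modified algorithm.

The result is monotone for each $Z$, and hence on average. Inequality (4) still holds, because the modification does not lower $W(A)$. Inequality (5) also holds, because

$$W(\text{nudge})\ge-\mathbb E[c(Z)]-n \qquad\text{and}\qquad W(A)\le n-\mathbb E[c(Z)].$$

This completes the proof. ∎

## 5. Complements

Nothing in this section is needed for Theorems 1 and 2. It recovers the payments and companion results of [HL], and improves their query bounds.

### Payments

We use a standard unbiased estimator, following the approach of [APTT]. Draw $U$ uniformly from $[0,1]$, let $M'$ be an independent run of $M$, and charge agent $i$

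$$b_i\big(M_i(b)-M'_i(Ub_i,b_{-i})\big).$$

Let $X(z)$ be her probability of service when she bids $z$ and the others are truthful. Her expected payment is $b_iX(b_i)-\int_0^{b_i}X(z)\,dz$. Bidding $v_i$ rather than $b_i$ therefore increases her expected utility by

$$\int_{b_i}^{v_i}\big(X(z)-X(b_i)\big)\,dz\ \ge\ 0,$$

since $X$ is nondecreasing. A truthful agent's realized utility is never negative. As in [HL], a realized payment may be negative.

### Multiplicative guarantees

Let $\gamma>0$. Given a lower bound $w\in(0,1]$ on $W(A)$, part (a) with $\alpha=\gamma w/(1+\gamma)$ gives $W(M)\ge W(A)/(1+\gamma)$.

In a downward-closed feasibility problem, where as in [HL] singletons are feasible, modify $A$ to serve only the highest bidder whenever that is better. Then $W(A)\ge\mu_{\max}$. Part (b) with $\alpha=\gamma/(1+\gamma)$ gives $W(M)\ge W(A)/(1+\gamma)$, in time polynomial in $n$, $1/\gamma$ and $\log(1/\mu_{\max})$.

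### The ideal model

Theorem 3.1 of [HL] says that no welfare need be lost if the priors, assumed to have densities, and the curves $x(s)=\mathbb E[A_i(s,v_{-i})]$ are known exactly. Our proof does not use this. It follows from the classical rearrangement argument, for which we claim no novelty.

Let $h$ be the quantile function of the random variable $x(v_i)$, and put $X=h\circ F_i$. Then $X$ is nondecreasing, and $X(v_i)$ has the same law as $x(v_i)$. Replace bid $b_i$ by a draw $s\sim F_i$ conditioned on $x(s)=X(b_i)$. Doing this for every agent preserves the prior and the expected cost, and gives agent $i$ the curve $X$. On the null set of bids where the conditioning is undefined, use a lottery over outputs of $A$ that serves her with probability $X(b_i)$.

The events $\{v_i>t\}$ and $\{X(v_i)>u\}$ are nested, so

$$\Pr[v_i>t,\ X(v_i)>u]=\min\big\{\Pr[v_i>t],\ \Pr[x(v_i)>u]\big\}\ge\Pr[v_i>t,\ x(v_i)>u].$$

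Integrating over $t,u\in[0,1]$ gives $\mathbb E[v_iX(v_i)]\ge\mathbb E[v_ix(v_i)]$.

### Fewer queries

Two small changes reduce the number of calls to $A$ in Theorem 1 to $\tilde O(n^4\alpha^{-3})$. The bounds stated in [HL] for general costs are $\tilde O(n^5\alpha^{-5})$ for (a) and $\tilde O(n^9\alpha^{-9})$ for (b). Here $\tilde O$ hides powers of $\log(n/\alpha)$ and, in (b), of $\log(1/\mu_{\max})$.

First, test a block only when it appears as a part in Step 2, using fresh samples. At most $2k-1$ blocks are tested per agent, and Hoeffding's inequality applies to each one conditionally on the earlier tests. Inequality (2) holds for cells, which are always tested. It then holds for all blocks, because $x$ of a block is an average of $x$ over its cells.

Second, take $\kappa=\varepsilon/\ln(k/\delta)$. To bound the loss from merging, use the potential

$$\Phi(\Pi)=\sum_{I\in\Pi}p(I)\,m(I)\ln\frac1{p(I)}\ \ge 0.$$

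Merging $I<J$ lowers $\Phi$ by at least

$$p(J)\,m(J)\ln\frac{p(I)+p(J)}{p(J)}\ \ge\ \frac{p(I)\,p(J)}{p(I)+p(J)}\,m(J),$$

which is at least the bracket in (3). Also, $\ln(1/p)\le\ln(k/\delta)+\delta/(kp)$ gives $\Phi(\Pi_0)\le\mu_i\ln(k/\delta)+\delta$. With accurate tests, the merges therefore lose at most $4\kappa\,\Phi(\Pi_0)\le4\varepsilon\mu_i+2\delta$.

So Theorem 2 holds with $6n\delta$ in place of $4n\delta$, using $O(nkL)=n\varepsilon^{-3}\operatorname{polylog}(n/(\varepsilon\delta))$ calls. Taking $\varepsilon=\alpha/(11n)$, with $\delta=\varepsilon$ or $\delta=\varepsilon\mu_{\max}$ as before, gives the claimed bound.
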